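\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\D{\mathcal D}
\def\T{\mathcal T}
\def\cp{{\rm Cap}}
\def\dH{{\rm dim}_H}
\def\dP{{\rm dim}_P}
\def\dB{\overline{\rm dim}{}_B}

\begin{document}
\title{KPZ formulas for capacities and for box and packing dimensions
under log-infinitely divisible multifractal random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a log-infinitely divisible multifractal random measure (MRM) with structure function $\zeta$, and let $\rho(x,y)=M([x,y])$. We prove that the KPZ relation holds for capacities: for every Borel set $K$ and every $q\in(0,1)$, the expected $q$-capacity of $K$ in the metric $\rho$ is comparable to its Euclidean $\zeta(q)$-capacity, with constants independent of $K$, and almost surely one capacity vanishes if and only if the other does. The only assumption is that $M$ is non degenerate. In particular, the formula $\zeta(\dH^\rho(K))=\dH(K)$ of Rhodes and Vargas needs none of its additional moment assumptions. When the underlying noise has a finite mean, we also compute the almost sure upper box and packing dimensions of an arbitrary Borel set in the metric $\rho$. The critical log normal measure is covered as well.
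\end{abstract}

{\footnotesize\noindent{\bf Key words or phrases:} Random measures, KPZ formula, Riesz capacities, Hausdorff, box and packing dimensions.}

\section{Introduction}

A geometric KPZ formula expresses the size of a deterministic set in a random geometry through its Euclidean size. The first rigorous ones are due to Duplantier and Sheffield \cite{DS} for expected box counts in Liouville quantum gravity, to Benjamini and Schramm \cite{BS} for Hausdorff dimensions under dyadic cascades, and to Rhodes and Vargas \cite{RV} for Hausdorff dimensions under the MRM of Bacry and Muzy \cite{BM}. If $\psi$ is the Laplace exponent of the noise and $\zeta(q)=q-\psi(q)$, the main theorem of \cite{RV} states that almost surely
\begin{equation}\label{kpz}
\zeta(\dH^\rho(K))=\dH(K),
\end{equation}
provided that $\zeta(1+\epsilon)>1$ for some $\epsilon>0$ and that $\psi(-q)<\infty$ for all $q\in[0,1]$.

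The formula was later extended to critical Gaussian chaos \cite{DRSV} and to critical cascades \cite{BKNSW1}. In the latter work, negative moments are only required up to order $1/2$. Barral and Jin \cite{BJ} showed that an MRM is non degenerate exactly when $\psi'(1^-)<1$, and that its mass then has a moment of order $-q$ exactly when $\psi(-q)<\infty$. Falconer and Troscheit \cite{FT} discovered, for cascades, that the analogue of \eqref{kpz} for almost sure box dimensions is false. They computed the dimension for sequences with decreasing gaps, and gave upper and lower bounds, which do not match, for general sets.

We improve on these results in three ways. First, we prove the two-sided estimate
$$\E\big[\cp_q^\rho(K)\big]\asymp\cp_{\zeta(q)}(K),$$
uniformly over Borel sets. It decides what happens at the critical exponent, about which \eqref{kpz} says nothing, and to our knowledge it is new even in the log normal case. Second, we assume only non degeneracy, so that \eqref{kpz} holds for every MRM for which it makes sense. Third, under a first moment condition, we give exact formulas for the upper box dimension of every set and the packing dimension of every Borel set. These also hold for cascades, where they close the gap left in \cite{FT} for these two dimensions. We work on the line only, and we do not treat the lower box dimension.

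The note is arranged as follows. Section 2 presents the MRM, and section 3 the facts we need on capacities and dimensions. The result on capacities, Theorem \ref{main}, is stated in section 4, and the result on box and packing dimensions, Theorem \ref{box}, in section 5. They are proved in sections 6 and 7.

\begin{remark}
Several ideas below are borrowed. Weighting a Frostman measure by the $q$-th power of the multipliers is the method of \cite{BS,RV}, and the factorization through the sets $V(I)$ is that of \cite{BJ}. Exact capacity results for random images are known for stable processes \cite{Haw}. In section 7, the splitting of a tree into uniform pieces is a standard device going back to Bourgain (see \cite{KS}), and the convex hull and scale dependent tilts are modelled on the solution of the generalized random energy model (see \cite{BK}). That packing dimensions of random images are governed by some kind of profile was shown by Xiao \cite{Xiao} for fractional Brownian motion. The main new steps for capacities are the identity \eqref{iso} and Lemma \ref{key}, which replaces the use of negative moments.
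\end{remark}

\section{Background about MRM}

We take the integral scale $T$ equal to $1$; a dilation gives the general case. All probability spaces are complete.

\vspace{2mm}
{\bf The noise.} Equip $S^+=\{z=(z_1,z_2);\,z_2>0\}$ with $\theta(dz)=z_2^{-2}dz_1dz_2$. This measure is invariant under dilations and horizontal translations. We call $z_2$ the height of $z$. Let $\mu$ be an independently scattered infinitely divisible random measure on $S^+$ with control measure $\theta$, L\'evy measure $\Pi$ and Laplace exponent $\psi$:
$$\E[e^{q\mu(A)}]=e^{\psi(q)\theta(A)}.$$
We assume $\psi(1)=0$. Then $\psi$ is convex, continuous and nonpositive on $[0,1]$, and smooth on $(0,1)$. It may be infinite everywhere outside $[0,1]$. We set $\zeta(q)=q-\psi(q)$.

\begin{definition}{\bf Shadows and cones.}
The shadow of $z\in S^+$ is the closed interval of center $z_1$ and length $\min(z_2,1)$. For $0<l\le1$ and $t\in\R$, the cone $A_l(t)$ is the set of points of height at least $l$ whose shadow contains $t$. For a closed interval $I\subset[0,1]$, $V(I)$ is the set of points whose shadow contains $I$. We put
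$$\omega_l(t)=\mu(A_l(t)),\qquad X_I=\mu(V(I)),\qquad M_l(dt)=e^{\omega_l(t)}dt.$$
\end{definition}

The section of $V(I)$ at height $z_2\geq |I|$ has length $\min(z_2,1)-|I|$. Integration gives
$$\theta(V(I))=\ln(1/|I|),\qquad \theta(A_l(t))=\ln(1/l)+1.$$
We use a c\`adl\`ag version of each process $\omega_l$ (see \cite{BM,BJ}).

\vspace{2mm}
{\bf The measure.} Throughout the note we are in one of the following two cases.
\begin{itemize}
\item[(S)] $\psi'(1^-)<1$. We set $c_l=1$.
\item[(C)] $\psi(q)=q^2-q$, the critical log normal case. We set $c_l=\sqrt{\ln(1/l)}$.
\end{itemize}
By \cite[Theorem 1.1]{BJ}, (S) is necessary and sufficient for $\lim_{l\to0}M_l$ to be nonzero. In both cases $\zeta$ is a concave increasing homeomorphism of $[0,1]$, and $\zeta'>0$ on $(0,1)$.

\begin{proposition}\label{mrm}{\bf Properties of the MRM.}
\begin{enumerate}
\item There is a finite random measure $M$ on $[0,1]$, a.s. without atoms, such that $c_lM_l(I)\to M(I)$ in probability as $l\to0$, for every interval $I$. For $q\in(0,1)$, the moment $m_q=\E[M([0,1])^q]$ is positive and finite.
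\item For $I=[x,x+\lambda]\subset[0,1]$, we have a.s.
$$M([x,x+\lambda t])=\lambda e^{X_I}M^I([0,t]),\qquad 0\le t\le1,$$
where $M^I$ has the law of $M$ and is independent of the restriction of $\mu$ to $V(I)$. Writing $Z_I=M^I([0,1])$, we thus have
\begin{equation}\label{fact}
M(I)=|I|e^{X_I}Z_I,\qquad \E[M(I)^q]=m_q|I|^{\zeta(q)}.
\end{equation}
\item Consider a universally measurable property of measures which is unchanged when $M$ is replaced by any $M'$ such that $C^{-1}M\le M'\le CM$ for some $C$. Then $M$ has this property with probability $0$ or $1$.
\item Almost surely, $M$ charges every nonempty open subinterval of $[0,1]$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} Item 1 is in \cite[Sections 1.3--1.5]{BJ} for (S). For (C), see \cite{DRSV} and, for the present cones, \cite[Section 1]{BKNSW2}.

The exact scale invariance of the cones \cite{BM,BJ,BKNSW2} says that the process $\big(\mu(A_{\lambda l}(x+\lambda t)\setminus V(I))\big)_{0\le t\le1}$ has the law of $(\omega_l(t))_{0\le t\le1}$. Since $V(I)\subset A_{\lambda l}(x+\lambda t)$ and $c_{\lambda l}/c_l\to1$, item 2 follows.

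For item 3, resample $\mu$ independently on $\{z_2\ge l\}$, and call $\omega'_l$ and $M'$ the resulting objects. Then $C^{-1}M\le M'\le CM$, with $\ln C=\sup_{[0,1]}|\omega_l-\omega'_l|<\infty$. So the event considered is independent of the noise above height $l$. This is true for every $l$, hence the event is trivial. Item 4 follows by applying item 3 to $\{M(I)>0\}$, which has positive probability by \eqref{fact}.\qed

\section{Capacities and dimensions}

\begin{definition}
For $s\in(0,1)$, the $s$-energy of a measure $\gamma$ and the $s$-capacity of a bounded Borel set $K\subset\R$ are
$$\mathcal I_s(\gamma)=\iint\frac{\gamma(dx)\gamma(dy)}{|x-y|^s},\qquad
\cp_s(K)=\sup\big\{\mathcal I_s(\gamma)^{-1};\ \gamma(K)=\gamma(\R)=1\big\}.$$
The $s$-Dirichlet integral of a function $u$ on $\R$ is
$$\mathcal E_s(u)=s(1-s)\iint_{x<y}\frac{(u(y)-u(x))^2}{(y-x)^{2-s}}\,dx\,dy.$$
\end{definition}

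We use the convention $\sup\emptyset=0$. The following facts are classical (see \cite{Lan,FOT,Mat}). In the second one, note that $\mathcal E_s$ and $|x-y|^{-s}$ are, up to constants, the Dirichlet form and the Green function of the symmetric $(1-s)$-stable process.

\begin{lemma}\label{pot}
Let $K\subset\R$ be a bounded Borel set.
\begin{enumerate}
\item {\bf (Choquet)} $\cp_s(K)$ is the supremum of the capacities of the compact subsets of $K$, and the infimum of those of the open sets containing $K$. Moreover $\cp_s$ is continuous along decreasing sequences of compact sets.
\item {\bf (Dirichlet principle)} There is $\kappa_s\in(0,\infty)$, depending only on $s$, such that for compact $K$
$$\kappa_s\cp_s(K)=\inf\{\mathcal E_s(u);\ u\ge1\text{ on }K\}.$$
The infimum can be taken either over $C_c(\R)$ or over $C_c^\infty(\R)$.
\item {\bf (Frostman)} $\dH(K)=\sup\{s\in(0,1);\ \cp_s(K)>0\}$.
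\end{enumerate}
\end{lemma}

Let $N(K,r)$ be the least number of sets of diameter at most $r$ needed to cover $K$. The upper box and packing dimensions are given by (see \cite{Mat})
$$\dB(K)=\limsup_{r\to0}\frac{\ln N(K,r)}{\ln(1/r)},\qquad
\dP(K)=\inf\Big\{\sup_i\dB(K_i);\ K=\bigcup_{i\geq 1}K_i\Big\}.$$
We write $\D_n$ for the family of closed dyadic subintervals of $[0,1]$ of length $2^{-n}$, and $\D_n(K)$ for those which meet $K$.

\section{KPZ formula for capacities}

By Proposition \ref{mrm}, $F(x)=M([0,x])$ is a.s. an increasing homeomorphism onto its image, and $\rho(x,y)=|F(x)-F(y)|$ is a metric on $[0,1]$. A superscript $\rho$ indicates that a quantity is computed in this metric. For instance, $\cp^\rho_q(K)=\cp_q(F(K))$.

For Borel $K$, the set of measures $M$ such that $\cp_q^\rho(K)>c$ is the projection of a Borel set of pairs $(M,\gamma)$. It is therefore universally measurable, and $\cp^\rho_q(K)$ is a random variable.

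\begin{theorem}\label{main}
Assume {\rm(S)} or {\rm(C)}, and let $q\in(0,1)$. There is a finite constant $C$, depending only on $\psi$ and $q$, such that for every deterministic Borel set $K\subset[0,1]$
\begin{equation}\label{two}
C^{-1}\,\cp_{\zeta(q)}(K)\le\E\big[\cp_q^\rho(K)\big]\le C\,\cp_{\zeta(q)}(K).
\end{equation}
Moreover, almost surely, $\cp_q^\rho(K)>0$ if and only if $\cp_{\zeta(q)}(K)>0$.
\end{theorem}

Applying the last assertion to all rational $q$, and Frostman's lemma to $K$ and $F(K)$, we obtain the Hausdorff formula.

\begin{corollary}\label{haus}
For every non degenerate MRM and every deterministic Borel set $K\subset[0,1]$, almost surely $\zeta(\dH^\rho(K))=\dH(K)$.
\end{corollary}

\begin{remark}
The corollary covers the log stable measures, for which $\psi(q)=c(q^\alpha-q)$ with $1<\alpha<2$ and $0<c<1/(\alpha-1)$. They have no negative moment of any order. In case (C), the same deduction gives back the critical formula of \cite{DRSV} on the line.
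\end{remark}

\begin{remark}
A set of dimension $\zeta(q)$ may have zero or positive $\zeta(q)$-capacity, and the theorem shows that the random metric preserves this distinction. In probabilistic terms, $F(K)$ is a.s. polar for the symmetric $(1-q)$-stable process if $K$ is polar for the symmetric $(1-\zeta(q))$-stable process, and is a.s. non polar otherwise.
\end{remark}

\section{KPZ formula for box and packing dimensions}

In this section we assume in addition that the right derivative $\zeta'(0)$ is finite. This means that $\mu(A)$ is integrable when $\theta(A)<\infty$, and is weaker than any negative moment assumption on $M$. By the examples of \cite{FT}, one cannot expect a formula in terms of $\dB(K)$ alone. What matters is how $K$ is spread over intermediate scales.

\begin{definition}{\bf Profiles.}\label{prof}
Let $K\subset[0,1]$. A convex, nondecreasing, $1$-Lipschitz function $f$ on $[0,1]$ with $f(0)=0$ is a profile of $K$ if the following holds. For every $\epsilon>0$ there are infinitely many integers $n$ for which some probability measure $\gamma$, carried by a finite subset of $K$, satisfies
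\begin{equation}\label{frost}
\gamma(J)\le2^{-n(f(t)-\epsilon)}\quad\text{for all $t\in[0,1]$ and all intervals $J$ of length $2^{-nt}$.}
\end{equation}
For $q\in(0,1)$ and $d\ge0$ we set
$$g_q(d)=\inf_{0<p\le q}\frac{d-\zeta(p)}{p},$$
and we define the deterministic quantity
$$D(K)=\sup\Big\{q\in(0,1);\ \int_0^1g_q(f'(t))\,dt\ge0\text{ for some profile $f$ of $K$}\Big\}.$$
\end{definition}

\begin{theorem}\label{box}
Assume {\rm(S)} or {\rm(C)}, and $\zeta'(0)<\infty$. For every deterministic nonempty set $K\subset[0,1]$, almost surely
$$\dB^\rho(K)=D(K).$$
If $K$ is a Borel set, then almost surely
$$\dP^\rho(K)=\inf\Big\{\sup_iD(K_i);\ K=\bigcup_{i\geq1}K_i\Big\}.$$
\end{theorem}

One consequence is the best possible pair of bounds in terms of the Euclidean dimension.

\begin{corollary}\label{sharp}
Let $m=\dB(K)$ and let $\delta$ be the almost sure value of $\dB^\rho(K)$. Then
$$\zeta(\delta)\le m\le m\,\zeta(\delta)+(1-m)\,\zeta'(0)\,\delta.$$
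The first inequality is an equality if $K$ is Borel and $\dH(K)=m$. The second is an equality if $K=\{j^{-a};\,j\ge1\}$ with $a>0$. In that case $m=1/(1+a)$ and $\zeta(\delta)+a\zeta'(0)\delta=1$.
\end{corollary}

\begin{remark}
Theorem \ref{box} also holds for dyadic cascades (see Remark \ref{casc}). For these, the general bounds of \cite{FT} read $\zeta(\delta)\le m\le\zeta'(0)\delta$ in our notation. The second of them is weaker than ours, because $\zeta(\delta)\le\zeta'(0)\delta$. The dimension of $\{j^{-a}\}$ was found in \cite{FT}, in the form of a Legendre transform, for weights having all positive moments and some negative moment.
\end{remark}

\section{Proof of Theorem \ref{main}}

We fix $q\in(0,1)$ and write $s=\zeta(q)$, so that $s\in(0,1)$. The upper bound comes from the fact that composition with $F^{-1}$ turns $\mathcal E_s$ into $\mathcal E_q$ on average.

\begin{lemma}\label{upper}
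For every Borel set $K\subset[0,1]$, we have $\E[\cp^\rho_q(K)]\le m_q\kappa_s\kappa_q^{-1}\cp_s(K)$.
\end{lemma}

\noindent{\bf Proof.} Let $v\in C_c(\R)$ have bounded variation, and let $r\in(0,1)$. We first check that
\begin{equation}\label{bv}
\mathcal E_r(v)=-\iint|a-b|^r\,dv(a)\,dv(b).
\end{equation}
For $x<y$, let $\chi$ be the indicator function of $(x,y]$. Since $\int dv=0$,
$$(v(y)-v(x))^2=\Big(\int\chi\,dv\Big)^2=-\frac12\iint(\chi(a)-\chi(b))^2\,dv(a)\,dv(b).$$
For $a<b$, we have $\chi(a)\ne\chi(b)$ when $x<a\le y<b$ or $a\le x<b\le y$. Each of these two regions has mass $(b-a)^r$ for the measure $r(1-r)(y-x)^{r-2}dx\,dy$. Fubini's theorem gives \eqref{bv}.

Now let $u$ be smooth with support in $(0,1)$, and extend $u\circ F^{-1}$ by $0$ outside $[0,F(1)]$. Its Stieltjes measure is the image of $u'(x)dx$ under $F$. By \eqref{bv} and \eqref{fact},
\begin{equation}\label{iso}
\E\big[\mathcal E_q(u\circ F^{-1})\big]=-\iint\E[\rho(x,y)^q]\,u'(x)u'(y)\,dx\,dy=m_q\,\mathcal E_s(u).
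\end{equation}

Suppose that $K$ is compact, and let $u\in C_c^\infty(\R)$ satisfy $u\ge1$ on $K$. Choose a map $\tau(t)=x+\lambda t$, with $\lambda>0$, which sends both $[0,1]$ and the support of $u$ into $(0,1)$. We use successively item 2 of Proposition \ref{mrm}, the Dirichlet principle, and \eqref{iso}:
$$\lambda^s\,\E[\cp^\rho_q(K)]=\E[\cp_q^\rho(\tau(K))]\le\kappa_q^{-1}\,\E\big[\mathcal E_q(u\circ\tau^{-1}\circ F^{-1})\big]=m_q\kappa_q^{-1}\lambda^s\,\mathcal E_s(u).$$
Taking the infimum over $u$ proves the lemma for compact sets. By item 1 of Lemma \ref{pot} and monotone convergence, it extends to relatively open subsets of $[0,1]$, and from there to Borel sets.\qed

\vspace{2mm}
For the lower bound we attach to each closed interval $I\subset[0,1]$ the two weights
$$w_I=(|I|e^{X_I})^q,\qquad W_I=w_I\min(1,Z_I)^q=\min\big(w_I,M(I)^q\big).$$
Their expectations are $\E[w_I]=|I|^s$ and $\E[W_I]=m'_q|I|^s$, where $m'_q=\E[\min(1,M([0,1]))^q]>0$.

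\begin{proposition}\label{lower}
There is $c=c(\psi,q)>0$ such that $\E[\cp_q^\rho(K)]\ge c\,\cp_s(K)$ for every Borel set $K\subset[0,1]$.
\end{proposition}

\noindent{\bf Proof.} By Lemma \ref{pot} we may assume that $K$ is compact and carries a probability measure $\gamma$ with $\mathcal I_s(\gamma)<\infty$. Such a measure has no atoms. Let $\ell_I$ be the uniform probability measure on $F(I)$, and set
$$\nu_n=\sum_{I\in\D_n(K)}\gamma(I)\,\frac{W_I}{\E[W_I]}\,\ell_I.$$
Its total mass $|\nu_n|$ has expectation $1$. It is carried by $F(K^{(n)})$, where $K^{(n)}$ is the union of the intervals of $\D_n(K)$.

Let $I,J\in\D_n$, let $H=H(I,J)$ be the smallest interval containing both, and let $U,U'$ be independent and uniform on $[0,1]$. If $I\neq J$, sample points of $F(I)$ and $F(J)$ at relative distances $U$ and $U'$ from the two endpoints which face each other. These points are at distance at least $\min(U,U')M(H)$. If $I=J$, two independent points of $F(I)$ are at distance $|U-U'|M(H)$. Since $q<1$, in both cases
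$$\iint|a-b|^{-q}\,\ell_I(da)\,\ell_J(db)\le\frac{2}{(1-q)(2-q)}\,M(H)^{-q}.$$
Lemma \ref{key} below then yields, with $C=C(\psi,q)$,
$$\E[\mathcal I_q(\nu_n)]\le C\sum_{I,J}\gamma(I)\gamma(J)\,|H(I,J)|^{-s}\le C\,\mathcal I_s(\gamma).$$
By the Cauchy--Schwarz inequality,
$$1=\E[|\nu_n|]^2\le\E\Big[\frac{|\nu_n|^2}{\mathcal I_q(\nu_n)}\Big]\,\E[\mathcal I_q(\nu_n)]\le C\,\mathcal I_s(\gamma)\,\E\big[\cp_q^\rho(K^{(n)})\big].$$
The compact sets $F(K^{(n)})$ decrease to $F(K)$, and their capacities are bounded by the integrable variable $M([0,1])^q$. We let $n\to\infty$ and then optimize over $\gamma$.\qed

\vspace{2mm}
This proves \eqref{two}. If $\cp_s(K)=0$, it follows that $\cp_q^\rho(K)=0$ a.s. If $\cp_s(K)>0$, the event $\{\cp_q^\rho(K)>0\}$ has positive probability, hence probability one by item 3 of Proposition \ref{mrm}. Theorem \ref{main} is thus reduced to the following estimate.

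\begin{lemma}\label{key}
There is $C=C(\psi,q)$ such that, if $I,J\subset[0,1]$ are closed intervals of the same length $l$ and $H$ is the smallest interval containing them, then
$$\E\big[W_IW_J\,M(H)^{-q}\big]\le C\,l^{2s}|H|^{-s}.$$
\end{lemma}

Note that $\E[M(H)^{-q}]$ may be infinite. We shall isolate two unlikely events which can make $M(H)$ very small. On each of them we replace $H$ by a shorter interval whose mass does not depend on that event. This bounds the unknown constant in terms of a fraction of itself.

\vspace{2mm}
\noindent{\bf Proof.} By translation invariance, and exchanging $I$ and $J$ if needed, we may assume that $I=[0,l]$, $J=[h_0-l,h_0]$ and $H=[0,h_0]$. For $l\le h\le h_0$, put
$$U_h=W_I\,w_J\,M([0,h])^{-q},\qquad \Phi=\max\Big(4,\ \sup_{l\le h\le h_0}l^{-2s}h^s\,\E[U_h]\Big).$$
We have to bound $\Phi$ in terms of $\psi$ and $q$. Since $W_I\le M(I)^q$,
\begin{equation}\label{triv}
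U_h\le w_J,\qquad \E[U_h]\le l^s.
\end{equation}
Thus $\Phi$ is finite, and $l^{-2s}h^s\E[U_h]\le4$ when $h\le4l$. From now on we fix $h\in(4l,h_0]$. We shall use repeatedly that $U_{h'}$ depends only on the noise at points whose shadow meets $[0,h']$ or contains $J$.

Let $L=[h/2,3h/4]$ and, for $\epsilon<h/4$,
$$R_{h,\epsilon}=c_\epsilon\int_Le^{\omega_\epsilon(t)-\omega_{h/4}(t)}\,dt.$$

\vspace{1mm}
{\it Step 1: the small scales give little mass to $L$.} We claim that there is $\eta>0$, depending only on $\psi$, such that the event $E_1=\{R_{h,\epsilon}<\eta h\}$ satisfies $\limsup_{\epsilon\to0}\P(E_1)\le1/16$.

By dilation, $R_{h,\epsilon}/h$ has the law of $(c_\epsilon/c_{\epsilon/h})R_{1,\epsilon/h}$, and $c_\epsilon\ge c_{\epsilon/h}$. So it suffices to treat $h=1$. Then $R_{1,\epsilon}$ is the conditional expectation of $c_\epsilon M_\epsilon(L)$ given the noise below height $1/4$. The conditional Markov inequality gives
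$$\P(R_{1,\epsilon}<\eta)\le\sqrt\eta+\P\big(c_\epsilon M_\epsilon(L)\le\sqrt\eta\big).$$
The claim follows because $c_\epsilon M_\epsilon(L)$ converges in probability to $M(L)>0$.

The variable $R_{h,\epsilon}$ involves only points whose shadow meets $L$ and has length less than $h/4$. Such a shadow lies in $(h/4,h)$, so it neither meets $[0,h/4]$ nor contains $J$. Hence $E_1$ is independent of $U_{h/4}$. As $U_h\le U_{h/4}$, we get
\begin{equation}\label{e1}
\limsup_{\epsilon\to0}\E[U_h;E_1]\le\frac1{16}\,\Phi\,l^{2s}(h/4)^{-s}\le\frac\Phi4\,l^{2s}h^{-s}.
\end{equation}

{\it Step 2: a large negative jump occurs at a large scale.} Since $s<1$, we can choose $\Lambda>1$, depending only on $\psi$ and $q$, so large that $\lambda=\Pi((-\infty,-\Lambda))$ satisfies
$$4\lambda\sum_{i\ge1}2^{-i(1-s)}\le\frac14.$$
By the L\'evy--It\^o decomposition we may write $\mu=\mu'+\mu''$, with independent terms. Here $\mu''(A)$ is the sum of the marks of the points lying in $A$ of a marked Poisson process of intensity $\theta\otimes\Pi|_{(-\infty,-\Lambda)}$, and $\mu'$ is independently scattered with L\'evy measure $\Pi|_{[-\Lambda,\infty)}$. The jumps of $\mu'$ being bounded below, there is $C_0=C_0(\psi,q)\geq0$ such that
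\begin{equation}\label{neg}
\E[e^{-q\mu'(A)}]\le e^{C_0\theta(A)}.
\end{equation}

Let $a(z)$ be the left endpoint of the shadow of $z$. Define
$$B=\{z;\ z_2\ge h/4,\ 0<a(z)\le h\}\setminus V(J),$$
and let $E_2$ be the event that $B$ contains a Poisson point. For $i\ge1$ put $h_i=2^{-i}h$ and $B_i=B\cap\{h_i<a(z)\le2h_i\}$. We have $\theta(B)\le4$ and $\theta(B_i)\le4\cdot2^{-i}$. So the event $E_{2,i}$ that $B_i$ contains a Poisson point has probability at most $4\lambda2^{-i}$.

If $h_i\ge l$, then $U_h\le U_{h_i}$, and $U_{h_i}$ is independent of $E_{2,i}$. If $h_i<l$, we use \eqref{triv} instead: $w_J$ is independent of $E_{2,i}$, and $l^s\le l^{2s}h_i^{-s}$. In both cases $\E[U_h;E_{2,i}]\le4\lambda2^{-i}\,\Phi\,l^{2s}h_i^{-s}$. Summing over $i$,
\begin{equation}\label{e2}
\E[U_h;E_2]\le\frac\Phi4\,l^{2s}h^{-s}.
\end{equation}

{\it Step 3: the remaining case.} The probability of $E_3=\{c_\epsilon M_\epsilon(L)>2M(L)\}$ tends to $0$ with $\epsilon$. By \eqref{triv}, so does $\E[U_h;E_3]$. Consider the random probability measure
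$$P_\epsilon(dt)=R_{h,\epsilon}^{-1}\,c_\epsilon\,e^{\omega_\epsilon(t)-\omega_{h/4}(t)}\,dt\quad\text{on }L.$$
We have $c_\epsilon M_\epsilon(L)=R_{h,\epsilon}\int e^{\omega_{h/4}}dP_\epsilon$. Outside $E_1\cup E_3$, Jensen's inequality therefore gives
$$U_h\le2^qw_Iw_J\,(c_\epsilon M_\epsilon(L))^{-q}\le\Big(\frac2{\eta h}\Big)^q\int_Lw_Iw_J\,e^{-q\omega_{h/4}(t)}\,P_\epsilon(dt).$$
The measure $P_\epsilon$ involves only points of height less than $h/4$ with shadow in $(h/4,h)$. So it is independent of $(w_I,w_J,\omega_{h/4},E_2)$, and
\begin{equation}\label{e3}
\E\big[U_h;(E_1\cup E_2\cup E_3)^c\big]\le\Big(\frac{2l^2}{\eta h}\Big)^q\,\sup_{t\in L}\E\big[e^{q(X_I+X_J-\omega_{h/4}(t))};E_2^c\big].
\end{equation}

Fix $t\in L$. A shadow which contains $I$ and $J$ contains $H$, so $V(I)\cap V(J)\subset A_{h/4}(t)$. Consequently
$$\mathbf 1_{V(I)}+\mathbf 1_{V(J)}-\mathbf 1_{A_{h/4}(t)}=\mathbf 1_{\Delta_+}-\mathbf 1_{\Delta_-}$$
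for two disjoint sets $\Delta_+$ and $\Delta_-=A_{h/4}(t)\setminus(V(I)\cup V(J))$. Integrating this identity gives
$$\theta(\Delta_+)\ge2\ln(1/l)-\ln(4/h)-1.$$
If $z\in\Delta_-$, its shadow contains $t\geq l$ but does not contain $[0,l]$, so $0<a(z)\le t$. Thus $\Delta_-\subset B$, and $\mu(\Delta_-)=\mu'(\Delta_-)$ on $E_2^c$. Using independence, \eqref{neg} and $\psi(q)\le0$, we bound the last expectation in \eqref{e3} by
$$\E[e^{q\mu(\Delta_+)}]\,\E[e^{-q\mu'(\Delta_-)}]\le l^{-2\psi(q)}\Big(\frac h{4e}\Big)^{\psi(q)}e^{4C_0}.$$
Since $s=q-\psi(q)$, the right-hand side of \eqref{e3} is at most $C_1l^{2s}h^{-s}$, with $C_1=C_1(\psi,q)$.

Adding \eqref{e1}, \eqref{e2} and \eqref{e3} and letting $\epsilon\to0$, we find $l^{-2s}h^s\E[U_h]\le C_1+\Phi/2$. Hence $\Phi\le\max(4,C_1+\Phi/2)$. As $\Phi$ is finite, $\Phi\le\max(4,2C_1)$.\qed

\section{Proof of Theorem \ref{box}}

We start with some properties of $g_q$, for fixed $q\in(0,1)$. As an infimum of increasing affine functions, $g_q$ is concave, nondecreasing and upper semicontinuous. Moreover $g_q(0)=-\zeta'(0)$ is finite. So $g_q$ is continuous on $[0,\infty)$. The function
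$$\sigma(p)=\zeta(p)-p\zeta'(p)=p\psi'(p)-\psi(p)$$
is continuous and nondecreasing on $[0,q]$, and $\sigma(0)=0$. Put
$$\pi(d)=\max\{p\in[0,q];\ \sigma(p)\le d\}.$$
This is a nondecreasing function of $d$, positive for $d>0$. The derivative of $p\mapsto(d-\zeta(p))/p$ is $(\sigma(p)-d)/p^2$. Hence, for $d>0$, the infimum defining $g_q(d)$ is attained at $\pi(d)$. Since either $\pi(d)=q$ or $\sigma(\pi(d))=d$, we obtain for all $d\ge0$
\begin{equation}\label{leg}
q\,g_q(d)=d-\sigma(\pi(d))-q\,\zeta'(\pi(d)).
\end{equation}
For $d=0$, this identity also holds with $0$ in place of $\pi(0)$.

\begin{proposition}\label{boxup}
If $D(K)<q<1$, then a.s. $\dB^\rho(K)\le q$.
\end{proposition}

\noindent{\bf Proof.} We work at the generations $n=k^2$. For $I\in\D_n$ and $0\le j\le k$, let $I_j$ be the element of $\D_{jk}$ containing $I$.

\vspace{1mm}
{\it Step 1: uniform classes.} We attach to each $I\in\D_n(K)$ a type $(b_1,\dots,b_k)\in\{0,\dots,k\}^k$, by descending induction. Suppose that $b_{j+1},\dots,b_k$ have been defined on $\D_n(K)$. Count the elements of $\D_{jk}$ inside $I_{j-1}$ which contain some $I'\in\D_n(K)$ with the same values of $b_{j+1},\dots,b_k$ as $I$. Let $b_j(I)$ be the integer part of the binary logarithm of this number.

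A class $\T$ is a nonempty set consisting of all the intervals of a given type. There are at most $(k+1)^k$ classes. Put $\T_j=\{I_j;\,I\in\T\}$. The number $b_j(I)$ depends only on $I_{j-1}$ and on $b_{j+1}(I),\dots,b_k(I)$. So, by descending induction, the intervals $I'$ above have the same full type as $I$. It follows that each element of $\T_{j-1}$ contains between $2^{b_j}$ and $2^{b_j+1}$ elements of $\T_j$.

Let $f_\T$ be the greatest convex function on $[0,1]$ such that $f_\T(j/k)\le(b_1+\dots+b_j)/n$ for $0\le j\le k$. It vanishes at $0$ and has a constant slope $d_j\in[0,1]$ on each $[(j-1)/k,j/k]$. The constraint is an equality at the endpoints of each maximal interval on which $f_\T$ is affine.

We claim that there is $c>0$ such that, for all large $k$ and all classes,
\begin{equation}\label{unif}
\int_0^1g_q(f_\T'(t))\,dt=\frac1k\sum_{j=1}^kg_q(d_j)\le-3c.
\end{equation}
To see this, distribute a unit mass along $\T_0,\dots,\T_k$, splitting it equally at each step, and place the mass of each $I\in\T$ at a point of $K\cap I$. An interval of length $2^{-nt}$ meets at most three elements of $\D_{jk}$, where $j=\lfloor kt\rfloor$. So it receives a mass of at most $3\cdot2^{-n(f_\T(t)-1/k)}$. Therefore every uniform limit of functions $f_\T$, with $k\to\infty$, is a profile of $K$. These functions form a relatively compact family, and uniform convergence of convex functions implies a.e. convergence of their derivatives. If the claim failed, we would thus obtain a profile $f$ with $\int g_q(f')\ge0$, which contradicts $q>D(K)$.

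\vspace{1mm}
{\it Step 2: the sum of $M(I)^q$ over a class.} Fix $\eta>0$ such that $g_q(d+\eta)\le g_q(d)+c$ for $d\in[0,1]$, and put $\epsilon=c\,\pi(\eta)$. Given a class $\T$, let $p_j=\pi(d_j+\eta)$, so that $\pi(\eta)\le p_1\le\dots\le p_k\le q$. The sequence $(p_j)$ is constant on each maximal affine piece of $f_\T$, and on such a piece $\sum b_j=k\sum d_j$. By \eqref{unif},
\begin{equation}\label{score}
\sum_{j=1}^k\frac{b_j-k\zeta(p_j)}{p_j}=k\sum_{j=1}^k\frac{d_j-\zeta(p_j)}{p_j}\le k\sum_{j=1}^kg_q(d_j+\eta)\le-2cn.
\end{equation}

Define $Y_j(I)$ by $2^{Y_j(I)}=2^{-k}\exp(X_{I_j}-X_{I_{j-1}})$. The sets $V(I_j)$ increase with $j$, so $Y_1(I),\dots,Y_k(I)$ and $Z_I$ are independent. Moreover $\E[2^{pY_j(I)}]=2^{-k\zeta(p)}$ and $M(I)=2^{\sum_jY_j(I)}Z_I$. Set
$$S_j(I)=\sum_{i\le j}p_iY_i(I),\qquad e_j=\sum_{i\le j}(b_i-k\zeta(p_i)).$$
The variable $S_j(I)$ depends on $I$ only through $I_j$, and $\#\T_j\le2^{k+b_1+\dots+b_j}$. Hence
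$$\E\Big[\sum_{I_j\in\T_j}2^{S_j(I)}\Big]\le2^{k+e_j},\qquad \E\Big[\sum_{I\in\T}2^{S_k(I)}Z_I^q\Big]\le m_q2^{k+e_k}.$$
The series $\sum_k(k+1)^{k+1}2^{k-\epsilon k^2}$ converges. By the Markov inequality and the Borel--Cantelli lemma, almost surely, for all large $k$ and all classes,
$$\max_{I\in\T}S_j(I)\le e_j+\epsilon n\quad(1\le j\le k),\qquad\sum_{I\in\T}2^{S_k(I)}Z_I^q\le2^{e_k+\epsilon n}.$$

Put $p_{k+1}=q$ and $\lambda_j=q/p_j-q/p_{j+1}\ge0$. Summation by parts gives $q\sum_jY_j=S_k+\sum_j\lambda_jS_j$, and the same identity relates the left-hand side of \eqref{score} to the numbers $e_j$. Also $1+\sum_j\lambda_j=q/p_1$. Consequently
$$\log_2\sum_{I\in\T}M(I)^q\le e_k+\epsilon n+\sum_{j=1}^k\lambda_j(e_j+\epsilon n)\le-2qcn+\frac{q\epsilon n}{p_1}\le-qcn.$$

{\it Step 3: covering.} Summing over the classes, we see that almost surely
$$Q=\sum_{k\ge0}2^{2k+1}\sum_{I\in\D_{k^2}(K)}M(I)^q<\infty.$$
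Let $r<M([0,1])$ and $x\in K$. Along a nested sequence of dyadic intervals containing $x$, the masses tend to $0$. So there are $k\geq0$ and $I\in\D_{k^2}(K)$ with $M(I)>r$, such that $x$ lies in one of the $2^{2k+1}$ subintervals of $I$ of generation $(k+1)^2$, and this subinterval has mass at most $r$. Hence $N^\rho(K,r)\le Qr^{-q}$.\qed

\begin{proposition}\label{boxlow}
Let $q\in(0,1)$. If $K$ has a profile $f$ with $\int_0^1g_q(f'(t))\,dt\ge0$, then a.s. $\dB^\rho(K)\ge q$.
\end{proposition}

\noindent{\bf Proof.} {\it Step 1: choice of the tilts.} Since $g_q(0)<0$, $f$ is not identically zero. Fix a large integer $k$, let $d_j=k\big(f(j/k)-f((j-1)/k)\big)$, and let $j_0<k$ be the first index with $d_{j_0}>0$. By Jensen's inequality, $\sum_jg_q(d_j)\ge0$. Define
$$p_j=0\quad(j\le j_0+1),\qquad p_j=\pi(d_{j-1})\quad(j_0+2\le j\le k),$$
$$\Sigma_j=\frac1k\sum_{i\le j}\sigma(p_i),\qquad\alpha=\frac1k\sum_{j=1}^k\zeta'(p_j),\qquad\beta=f(1)-\Sigma_k.$$
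Let $\eta=f(j_0/k)>0$. Because $\sigma(\pi(d))\le d$, we have
\begin{equation}\label{slack}
\Sigma_j\le f((j-1)/k)-\eta\qquad(j\ge j_0+2).
\end{equation}
Up to its order, the list $(p_j)$ is obtained from $(0,\dots,0,\pi(d_{j_0}),\dots,\pi(d_k))$ by replacing two entries with $0$. So \eqref{leg} gives $\beta-q\alpha\ge-2(\sigma(q)+\zeta'(0))/k$. As $\alpha\ge\zeta'(q)>0$, we get $\beta/\alpha\ge q-O(1/k)$. It is therefore enough to prove that, for fixed $k$ and $\epsilon\in(0,\eta/2)$,
\begin{equation}\label{goal}
\dB^\rho(K)\ge\frac{\beta-2\epsilon}{\alpha+2\epsilon}\quad\text{a.s.}
\end{equation}

Below, $n$ tends to infinity along integers for which there is a measure $\gamma$ as in \eqref{frost}, and constants do not depend on $n$. We assign each atom of $\gamma$ to one element of $\D_n$ containing it, and write $\gamma_I$ for the mass assigned to $I$.

\vspace{1mm}
{\it Step 2: first moment.} For $I\in\D_n$, cut $V(I)$ into the horizontal slices
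$$V_1(I)=V(I)\cap\{z_2\ge2^{-n/k}\},\qquad V_j(I)=V(I)\cap\{2^{-nj/k}\le z_2<2^{-n(j-1)/k}\}\quad(2\le j\le k).$$
Their measures $\theta_j$ do not depend on $I$, and $\theta_j=(n\ln2)/k+O(1)$. Put
$$\xi_j(I)=\mu(V_j(I)),\qquad G_{I,j}=e^{p_j\xi_j(I)-\psi(p_j)\theta_j},\qquad G_I=\prod_{j=1}^kG_{I,j}.$$
The factors $G_{I,j}$, $1\le j\le k$, are independent and have mean $1$. Consider the event
$$E_I=\Big\{Z_I\ge2^{-\epsilon n}\ \text{ and }\ |\xi_j(I)-\psi'(p_j)\theta_j|\le\frac{\epsilon n\ln2}k\text{ for all }j\Big\}$$
and the random variable $\Gamma_n=\sum_I\gamma_IG_I\mathbf 1_{E_I}$.

Under the probability measure $G_I\cdot\P$, the law of $Z_I$ is unchanged, and $\xi_j(I)$ is distributed as the value at time $\theta_j$ of a L\'evy process with finite mean $\psi'(p_j)$. For $p_j=0$ this uses $\zeta'(0)<\infty$. By the law of large numbers, $\E[G_I;E_I]$, which does not depend on $I$, tends to $1$. So $\E[\Gamma_n]\to1$. Moreover, on $E_I$,
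\begin{equation}\label{good}
\prod_{i\le j}G_{I,i}\le C2^{n(\Sigma_j+\epsilon)}\quad(1\le j\le k),\qquad M(I)\ge r_n:=C^{-1}2^{-n(\alpha+2\epsilon)}.
\end{equation}

{\it Step 3: second moment.} For $I,J\in\D_n$, let $j=j(I,J)$ be the largest index in $\{1,\dots,k\}$ such that the centers of $I$ and $J$ are within distance $2^{-n(j-1)/k}$. For $i>j$, the shadows of the points of $V_i(I)$ are too short to contain both centers. So $V_i(I)$ is disjoint from $V(J)$, and
$$\E\Big[G_J\prod_{i>j}G_{I,i}\Big]=1.$$
It follows that $\E[G_IG_J;E_I\cap E_J]$ is at most $1$ if $j\le j_0+1$, since then $G_{I,i}=1$ for $i\le j$. In general it is at most $C2^{n(\Sigma_j+\epsilon)}$, by \eqref{good}. By \eqref{frost}, the sum of $\gamma_I\gamma_J$ over the pairs with a given value of $j$ is at most $3\cdot2^{-n(f((j-1)/k)-\epsilon)}$. With \eqref{slack}, we obtain
$$\E[\Gamma_n^2]\le1+3Ck\,2^{-n(\eta-2\epsilon)}.$$
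Hence $\Gamma_n\to1$ in $L^2$, and almost surely $\Gamma_n\ge1/2$ for infinitely many $n$.

By \eqref{frost} and \eqref{good}, each term of $\Gamma_n$ is at most $C2^{-n(\beta-2\epsilon)}$. So, when $\Gamma_n\ge1/2$, at least $2^{n(\beta-2\epsilon)}/(2C)$ intervals of $\D_n(K)$ have mass at least $r_n$. A set of $\rho$-diameter at most $r_n$ meets at most three of them. Thus $N^\rho(K,r_n)\ge2^{n(\beta-2\epsilon)}/(6C)$ infinitely often, which proves \eqref{goal}.\qed

\vspace{2mm}
The two propositions prove the formula for $\dB^\rho(K)$.

\vspace{2mm}
\noindent{\bf Proof of the formula for $\dP^\rho(K)$.} Let $D_P(K)$ be the infimum in the statement. Applying the box formula to the members of a minimizing sequence of deterministic decompositions gives $\dP^\rho(K)\le D_P(K)$ a.s.

For the converse we must handle random decompositions, which we do by the usual category argument. Let $0\le u<D_P(K)$. Call a set small if it is a countable union of sets $A$ with $D(A)\le u$. Since $D$ is monotone, subsets of small sets are small. The set $K$ is not small.

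Being Borel, $K$ is the image of a Polish space $\mathcal X$ under a continuous map $\phi$. Fix a countable base of $\mathcal X$, and remove from $\mathcal X$ all the basic open sets whose image is small. What remains is a nonempty closed set $\mathcal X'$. If a basic open set $O$ meets $\mathcal X'$, then $\phi(O\cap\mathcal X')$ is not small, since otherwise $\phi(O)$ would be. By the box formula, almost surely $\dB^\rho(\phi(O\cap\mathcal X'))>u$ for all such $O$.

On this event, consider any decomposition $K=\bigcup_iK_i$. The closed sets $\phi^{-1}(\overline{K_i})$ cover $\mathcal X'$. By Baire's theorem one of them contains a nonempty set $O\cap\mathcal X'$. For this index, $\dB^\rho(K_i)=\dB^\rho(\overline{K_i})>u$. Hence $\dP^\rho(K)\ge u$ a.s., and we let $u$ increase to $D_P(K)$.\qed

\vspace{2mm}
\noindent{\bf Proof of Corollary \ref{sharp}.} Taking $t=1$ in \eqref{frost} shows that every profile satisfies $f(1)\le m$. Since $qg_q(d)\le d-\zeta(q)$, we get $\zeta(\delta)\le m$. If $\dH(K)=m$, equality follows from \eqref{kpz} and $\dH^\rho(K)\le\delta$.

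For every $\epsilon>0$ and infinitely many $n$, $K$ has a $2^{-n}$-separated subset with at least $2^{n(m-\epsilon/2)}$ points. An interval of length $2^{-nt}$ contains at most $2\cdot2^{n(1-t)}$ of them. Considering the uniform measure on this subset, we see that $f(t)=\max(0,t-1+m)$ is a profile. As $\sigma(q)\leq1$, we have $\pi(1)=q$, so for this profile
$$q\int_0^1g_q(f'(t))\,dt=m(1-\zeta(q))-(1-m)\zeta'(0)q.$$
This is negative for $q\in(\delta,1)$. Letting $q\downarrow\delta$ gives the second inequality, which is obvious if $\delta=1$.

Finally let $K=\{j^{-a};\,j\geq1\}$. Then $m=1/(1+a)$, and the second inequality reads $\zeta(\delta)+a\zeta'(0)\delta\ge1$. Let $f$ be a nonzero profile and $t_0$ its largest zero. If $t>t_0$ and $\epsilon<f(t)$, the measures in \eqref{frost} give to $[0,2^{-nt}]$ a mass tending to $0$. The rest of $K$ has at most $2^{nt/a}$ points, each of mass at most $2^{-n(f(1)-\epsilon)}$. Hence $af(1)\le t_0$. Also $f(1)\le1-t_0$, so that
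$$q\int_0^1g_q(f'(t))\,dt\le-q\zeta'(0)t_0+f(1)-(1-t_0)\zeta(q)\le f(1)\big(1-\zeta(q)-a\zeta'(0)q\big).$$
The zero profile gives a negative integral. Thus $\zeta(\delta)+a\zeta'(0)\delta\le1$.\qed

\begin{remark}\label{casc}
Let $M$ be a dyadic cascade with a positive weight $W$ such that $\E[W]=1$, $\E[W\log_2W]<1$ and $\E|\ln W|<\infty$. It has no atoms and has full support \cite{BS}. The proof of Theorem \ref{box} applies to it with the following substitutions. Take $\psi(p)=\log_2\E[W^p]$, and let $X_I$ be the sum of the logarithms of the weights along the branch leading to the dyadic interval $I$, so that \eqref{fact} holds. Let $\xi_j(I)$ be the part of this sum coming from the generations in $(n(j-1)/k,nj/k]$, and let $\theta_j$ be $\ln2$ times the number of these generations. For $i>j(I,J)$, the intervals $I$ and $J$ have different ancestors in all the generations of the $i$-th block, which is the independence used in Step 3 of Proposition \ref{boxlow}.
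\end{remark}

\end{document}
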